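\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{defi}[subsubsection]{Definition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{thm}[subsubsection]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem{exe}[subsubsection]{Example}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\F}{\mathbf{F}}

\title[Krull's problem in mixed characteristic]{Krull's problem in mixed characteristic\\ and $p$-adic Mal'cev--Neumann series}
\author{Claude}
\date{Autonomous unpublished manuscript}

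\begin{document}

\begin{abstract}
Let $k$ be a field of characteristic $p$, $\Gamma$ an ordered abelian group and $e\in\Gamma$ a positive element. We determine all triples $(k,\Gamma,e)$ such that every maximal valued field of characteristic $0$ with residue field $k$, value group $\Gamma$ and $v(p)=e$ is a field of $p$-adic Mal'cev--Neumann series. The proof uses the structure theorems of Cohen and Kaplansky, reduction modulo $p$, and a diagonal argument on trees of balls. We also show that an ultraproduct of finite extensions of $\Q_p$ with unbounded ramification has no immediate embedding in a field of series.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
In \cite{Kr}, Krull proved that every valued field has a maximal immediate extension, and asked whether a maximal field is a field of generalized power series (see \cite{Te} for the history). Kaplansky \cite{Ka} answered positively in equal characteristic $0$. He also did so in equal characteristic $p$ under his \emph{Hypothesis A}: the value group is $p$-divisible and the residue field is \emph{$p$-closed}, meaning that every nonzero additive polynomial is surjective on it. Without this hypothesis there are counterexamples (see \cite{Ku1}).

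In mixed characteristic, power series are replaced by the $p$-adic Mal'cev--Neumann series of Lampert \cite{La} and Poonen \cite{Po}, in which $p$ is a monomial. Poonen proved that every maximal field with divisible value group and algebraically closed residue field is of this form. At the other extreme, Cohen's theorems \cite{Co} describe the case of a cyclic value group.

\subsection{}\label{conditions}
The main result of this article is Theorem \ref{main}. It decides, for every residue field $k$, every value group $\Gamma$ and every value $e$ of $p$, whether Krull's question has a positive answer. We assume neither that $k$ is perfect nor that $\Gamma$ has finite rank.

Let $\Gamma_p$ be the convex subgroup of $\Gamma$ generated by $e$, and let $\Delta$ be the largest $p$-divisible convex subgroup of $\Gamma_p$. Consider the following conditions:
\begin{enumerate}
\item[(i)] for every convex subgroup $H$ with $\Delta\subset H\subsetneq\Gamma_p$, the group $\Gamma_p/H$ has a least positive element;
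\item[(ii)] $\Delta=0$, or $k$ is $p$-closed;
\item[(iii)] $e\in\Delta$, or $e\notin p\Gamma$.
\end{enumerate}
We show that all maximal fields with these invariants are Mal'cev--Neumann fields, factor sets being allowed, if and only if (i), (ii) and (iii) hold. If $p$ is allowed to be an arbitrary series instead of a monomial, the criterion is (i) and (ii).

\subsection{}
The main difficulty is to prove that these conditions are necessary. An abstract valued field has no distinguished monomials, so a counterexample must exclude every possible expansion of its elements. We proceed as follows. We fix a countable base field. From any hypothetical expansion of its elements we extract a countable sequence of zeros and ones. For each of the $2^{\aleph_0}$ possible sequences, we adjoin pseudo-limits that are incompatible with it. The resulting extension is immediate, and none of its maximal extensions with the prescribed invariants is a field of series.

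\subsection{}
Section 2 defines the fields of series and compares them with power series fields of characteristic $p$. Section 3 constructs expansions under the conditions above, and Section 4 constructs the counterexamples. Section 5 collects the results and applies the method to ultraproducts of local fields (Theorem \ref{ultra}).

\section{Fields of series}

Throughout, $k$ is a field of characteristic $p>0$ and $C$ is a Cohen ring of $k$, that is, a complete discrete valuation ring with uniformizer $p$ and residue field $k$. A valued field is \emph{of type $(k,\Gamma,e)$} if it has characteristic $0$, residue field $k$, value group $\Gamma$, and $v(p)=e$. We write $\OO$ for the valuation ring and $\mm$ for its maximal ideal. For a convex subgroup $H\subset\Gamma$, we write $v_H$ for the coarsened valuation with values in $\Gamma/H$, and $K_H$ for its residue field, which is valued in $H$.

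\subsection{The maximal fields}
We use the following classical results.

\subsubsection{}\label{F1}
A valued field is maximal if and only if it is spherically complete, that is, every chain of balls has nonempty intersection \cite[Theorem 4]{Ka}. Such a field is complete and henselian. If $K$ is maximal, so are $(K,v_H)$ and $K_H$.

A valued field whose residue field and value group are contained in $k$ and $\Gamma$ has an extension with residue field $k$ and value group $\Gamma$ (see \cite{Ku2}). By \cite{Kr}, this extension can be taken maximal.

\subsubsection{}\label{F2}
Consider a valued field with residue field $\kappa$ and value group $G$, and suppose that $\kappa$ has characteristic $0$ or that Hypothesis A holds. Its maximal immediate extension is then unique up to isomorphism over it \cite[Theorem 5]{Ka}. If the field is maximal and of equal characteristic, it is isomorphic to a power series field $\kappa((G,c))$ with a factor set $c$, by an isomorphism inducing the identity on $\kappa$ and $G$ \cite[Theorem 6]{Ka}.

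A maximal field satisfying Hypothesis A has no finite extension of degree divisible by $p$ \cite[Proposition 3.1]{Ku3}. In particular, its multiplicative group is $p$-divisible.

\subsubsection{}\label{F3}
Let $V$ be a complete discrete valuation ring with residue field $\kappa$ of characteristic $p$. If $V$ has characteristic $p$, it contains a coefficient field. If $V$ has characteristic $0$ and $C'$ is a Cohen ring of $\kappa$, there is a homomorphism $C'\to V$ lifting the identity of $\kappa$.

Moreover, let $x'\in C'$ and $x\in V$ have the same residue $\bar x\notin\kappa^p$. Then the homomorphism can be chosen to send $x'$ to $x$. Indeed, $\kappa$ is separable over $\F_p(\bar x)$, so $C'$ is formally smooth over $\Z[x']_{(p)}$. For these facts see \cite{Co} and \cite[\S\S28--29]{Ma}.

\subsection{The presentations}
A \emph{factor set} is a normalized symmetric $2$-cocycle $c\colon\Gamma\times\Gamma\to C^\times$. We denote by $C((\Gamma,c))$ the ring of series $a=\sum a_\gamma t^\gamma$ with $a_\gamma\in C$ and well-ordered support, where $t^\gamma t^{\gamma'}=c(\gamma,\gamma')t^{\gamma+\gamma'}$. We put $\ord a=\min\supp a$. The same notation is used for other coefficient rings.

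A family of series is \emph{summable} if the union of the supports is well ordered and each exponent occurs in finitely many of them. By Neumann's lemma \cite{Ne}, the finite products of members of a summable family of series of positive order form again a summable family. In particular, a series $a$ whose leading coefficient is a unit is invertible, and $\ord a^{-1}=-\ord a$.

\begin{defi}
Let $K$ be of type $(k,\Gamma,e)$. A \emph{presentation} of $K$ is a surjective ring homomorphism $\sigma\colon C((\Gamma,c))\to K$, for some factor set $c$, such that
$$v(x)=\max\{\ord a\mid\sigma(a)=x\}\qquad\text{for all }x\in K^\times,$$
and such that $C\to\OO$ induces the identity of $k$. The presentation is \emph{strict} if $p=\sigma(ut^e)$ for some $u\in C^\times$.
\end{defi}

We always have $v(\sigma(a))\geq\ord a$. Equality holds when the leading coefficient of $a$ is a unit, as one sees by applying the inequality to $a^{-1}$.

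\subsection{The Mal'cev--Neumann fields}
A \emph{Mal'cev--Neumann field} is a quotient
$$S=C((\Gamma,c))/(ut^e-p),\qquad u\in C^\times.$$
For $k$ perfect, $c=1$ and $u=1$, this is the field of \cite{Po}. The following lemma adapts Poonen's argument.

\begin{lem}\label{standard}
The ring $S$ is a maximal valued field of type $(k,\Gamma,e)$, and the quotient map is a strict presentation. Every field with a strict presentation is of this form.
\end{lem}

\begin{proof}
Put $T=ut^e$. Choose representatives $\gamma$ of the cosets of $\Z e$ in $\Gamma$, and a set $R\ni0$ of representatives of $k$ in $C$. The part of a series $a$ supported on $\gamma+\Z e$ can be written $t^\gamma g_\gamma(T)$ with $g_\gamma\in C((T))$. Call $a$ \emph{normal} if all the $g_\gamma$ have coefficients in $R$.

If $g\in T^nC[[T]]$, write $g(p)=\sum_{i\geq n}r_ip^i$ with $r_i\in R$. Then $g-\sum r_iT^i$ belongs to $(T-p)T^nC[[T]]$. Since $\supp a+\N e$ is well ordered, we can do this on all cosets at once. So $a$ is congruent modulo $T-p$ to a normal series of order at least $\ord a$. That series is unique, because it is determined by the elements $g_\gamma(p)$, which vanish for multiples of $T-p$.

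Define $v$ on $S$ as the order of the normal representative. It equals $\min_\gamma(\gamma+v_p(g_\gamma(p))e)$. This formula gives the ultrametric inequality, and it gives $v(a)=\ord a$ whenever the leading coefficient of $a$ is a unit. Nonzero normal series have this property, so $S$ is a field and $v$ is multiplicative. The field is of type $(k,\Gamma,e)$ and the quotient map is a strict presentation. The value of a difference is the first exponent at which the two normal representatives differ. Hence $S$ is isometric to $k((\Gamma))$, and is therefore spherically complete.

Finally, the kernel of a strict presentation contains some $ut^e-p$ and contains no nonzero normal series. It is thus generated by $ut^e-p$.
\end{proof}

\subsection{The reduction modulo $p$}\label{flat}
We compare the two characteristics through a truncation, as in the theory of close local fields of Krasner and Deligne \cite{De}.

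Let $\sigma$ be a presentation of $K$, and let $F=k((\Gamma,\bar c))$ be the reduction of $C((\Gamma,c))$ modulo $p$. For each $x\in K^\times$ choose $a_x$ with $\sigma(a_x)=x$ and $\ord a_x=v(x)$, and put $a_0=0$. Let $x^\flat\in F$ be the reduction of $a_x$.

\begin{lem}\label{transfer}
We have $\ord x^\flat=v(x)$, and $x$ and $x^\flat$ have the same residue if $x\in\OO$. Suppose that $f(x_1,\dots,x_n)=0$, where $f$ has integer coefficients and each monomial occurring in $f$ has value at least $\eta$ at $(x_1,\dots,x_n)$. Then
$$\ord f(x_1^\flat,\dots,x_n^\flat)\geq e+\eta.$$
\end{lem}

\begin{proof}
If the leading coefficient of $a_x$ were divisible by $p$, we would have $v(x)>\ord a_x$. This proves the first assertion.

Put $a=f(a_{x_1},\dots,a_{x_n})$, so that $\ord a\geq\eta$ and $\sigma(a)=0$. Write $a=a'+pa''$, where $a'$ collects the terms whose coefficient is a unit. Then $\ord a''\geq\eta$, and
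$$\ord f(x_1^\flat,\dots,x_n^\flat)=\ord a'=v(\sigma(a'))=v(p\,\sigma(a''))\geq e+\eta.\qedhere$$
\end{proof}

\section{Existence of presentations}

In this section we assume conditions (i) and (ii) of \ref{conditions}.

By (i), every convex subgroup $H$ with $\Delta\subset H\subsetneq\Gamma_p$ has an immediate successor among the convex subgroups, with quotient $\Z$. Applying this to the intersection of a nonempty family of such subgroups shows that the family has a least member. So the convex subgroups between $\Delta$ and $\Gamma_p$ form a well-ordered chain $(H_\alpha)$, with $H_0=\Delta$ and with unions at limit ordinals. Choose $\gamma_\alpha>0$ such that $H_{\alpha+1}=H_\alpha\oplus\Z\gamma_\alpha$. Then
$$H_\alpha=\Delta\oplus\bigoplus_{\beta<\alpha}\Z\gamma_\beta.$$

\subsection{The residue fields of characteristic $p$}

\begin{lem}\label{charp}
Let $E$ be a maximal field of characteristic $p$ with residue field $k$ and value group $H_\lambda$. Then $E\simeq k((H_\lambda,\bar c))$, where $\bar c$ is pulled back from a factor set on the summand $\Delta$.
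\end{lem}

\begin{proof}
Put $E_\alpha=E_{H_\alpha}$. We construct, by induction on $\alpha\leq\lambda$, isomorphisms of valued fields $E_\alpha\simeq k((H_\alpha,\bar c))$ that are compatible with the residue maps.

For $\alpha=0$, either $\Delta=0$, or Hypothesis A holds by (ii) and \ref{F2} applies. The field $E_{\alpha+1}$ is complete for a discrete valuation with residue field $E_\alpha$. By \ref{F3} it equals $E_\alpha((s))$, for any $s$ of value $\gamma_\alpha$.

Let $\alpha$ be a limit ordinal. Let $V$ be the valuation ring of $v_\Delta$ in $E_\alpha$, and let $\mathfrak p_\beta$ be the maximal ideal of $v_{H_\beta}$. The ideals $\mathfrak p_\beta$, for $\beta<\alpha$, form a basis of neighbourhoods of $0$. By completeness, $V=\varprojlim V/\mathfrak p_\beta$, and $V/\mathfrak p_\beta$ is the valuation ring of $v_\Delta$ in $E_\beta$. The same description holds for $k((H_\alpha,\bar c))$. The isomorphisms already constructed thus give an isomorphism of the two rings, hence of their fraction fields. It preserves $v$, since the value of a nonzero element of $V$ can be read in some $V/\mathfrak p_\beta$.
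\end{proof}

\begin{lem}\label{monomial}
In Lemma \ref{charp}, let $x\in E^\times$ satisfy $v(x)\notin pH_\lambda$. The isomorphism can be chosen so that $x$ corresponds to a monomial $\bar u\,t^{v(x)}$ with $\bar u\in k^\times$.
\end{lem}

\begin{proof}
Identify $E$ with $k((H_\lambda,\bar c))$ and write $x=\bar u\,t^hg$ with $g\in1+\mm$. The group $H_\lambda/\Delta$ is free, and the image of $h$ in it is not divisible by $p$. So there is a homomorphism $\chi\colon H_\lambda\to\Z$ with $\chi(h)$ prime to $p$. By Hensel's lemma, $g=g_1^{\chi(h)}$ with $g_1\in1+\mm$.

All the powers $g_1^n$, $n\in\Z$, have their support in the well-ordered monoid generated by $\supp g_1$. Therefore
$$\sum a_\gamma t^\gamma\longmapsto\sum a_\gamma t^\gamma g_1^{\chi(\gamma)}$$
is a well-defined endomorphism of $E$, and it preserves leading terms. Its image is a maximal field over which $E$ is immediate, so it is an automorphism. It sends $\bar u\,t^h$ to $x$.
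\end{proof}

\subsection{The case $\Gamma=\Gamma_p$}

\begin{prop}\label{core}
Let $K$ be maximal of type $(k,\Gamma,e)$, with $\Gamma=\Gamma_p$. Then $K$ has a presentation. If \textup{(iii)} holds, it has a strict presentation.
\end{prop}

\begin{proof}
$\blacktriangleright$ Suppose that $e\in\Delta$. Then $\Gamma=\Delta$ and Hypothesis A holds. In particular $k$ is perfect, $C=W(k)$, and $K^\times$ is $p$-divisible.

Choose a transcendence basis $X$ of $k$ over $\F_p$, and lift it to $\OO$ together with compatible $p$-power roots. This defines a map from the perfect hull of $\F_p(X)$ to $\OO/p$. Since $k$ is separable algebraic over this hull and $\OO/p$ is henselian, the map extends to a section $k\to\OO/p$. As $\OO$ is $p$-adically complete, the section lifts to $W(k)\to\OO$.

The group $1+\mm$ is divisible. It meets trivially the group generated by $p$ and the Teichm\"uller representatives $[k^\times]$, so it has a complement $M$ in $K^\times$ that contains this group. Choose $\tau_\gamma\in M$ of value $\gamma$, with $\tau_0=1$ and $\tau_e=p$. These elements define a factor set $c$ with values in $[k^\times]$.

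Let $S=C((\Gamma,c))/(t^e-p)$. The subring of $K$ generated by $C$ and the $\tau_\gamma$ is $\bigoplus C[1/p]\,\tau_\gamma$, where $\gamma$ runs through representatives of $\Gamma/\Z e$. The nonzero elements of distinct summands have distinct values. The same description holds in $S$ with $t^\gamma$ in place of $\tau_\gamma$. So $K$ and $S$ are maximal immediate extensions of the same valued field. They are isomorphic by \ref{F2}, and Lemma \ref{standard} gives a strict presentation.

\medskip
$\blacktriangleright$ Suppose that $e\notin\Delta$. Let $H$ be the largest convex subgroup not containing $e$. By (i), $\Gamma=H\oplus\Z\gamma$ for some $\gamma>H$. The valuation $v_H$ is discrete and complete; let $V$ be its ring.

By Lemma \ref{charp}, $K_H=k((H,\bar c))$. If $\Delta=0$ then $\bar c=1$, and otherwise $k$ is perfect. In both cases $\bar c$ lifts to a factor set $c$ with values in $C^\times$. The ring $B=C((H,c))$ has no $p$-torsion and $B/pB=K_H$, so its $p$-adic completion is a Cohen ring of $K_H$. By \ref{F3}, we obtain $\iota\colon B\to V$ lifting the identity of $K_H$.

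Choose $\varpi\in K$ of value $\gamma$, and pull $c$ back to $\Gamma$. Then $C((\Gamma,c))=B((t^\gamma))$, and we put
$$\sigma\Bigl(\sum b_nt^{n\gamma}\Bigr)=\sum\iota(b_n)\varpi^n.$$
For $b\in B$ we have $v(\iota(b))\geq\ord b$. Indeed, either $b$ has a nonzero reduction, whose order is $v(\iota(b))$, or $v(\iota(b))>H$. It follows that $v(\sigma(a))\geq\ord a$ for all $a$. Conversely, every $x\in K^\times$ has an expansion $\sum\iota(b_n)\varpi^n$ in which all nonzero coefficients of the $b_n$ are units of $C$. The corresponding series has order $v(x)$. So $\sigma$ is a presentation.

Assume now (iii), so that $e\notin p\Gamma$. Write $e=m\gamma+h$ with $h\in H$, and put $x=p/\varpi^m$. This element has value $h$.

If $p\nmid m$, write $x=\iota(ut^h)g$ with $u\in C^\times$ and $g\in1+\mm$. Replacing $\varpi$ by $\varpi g^{1/m}$, we get $x=\iota(ut^h)$.

If $p\mid m$, then $h\notin pH$. By Lemma \ref{monomial}, we may assume that the image of $x$ in $K_H$ is a monomial $\bar u\,t^h$. It is not a $p$-th power. By \ref{F3}, we can choose $\iota$ so that $x=\iota(ut^h)$, where $u\in C^\times$ lifts $\bar u$.

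In both cases $p=\sigma(ut^e)$.
\end{proof}

\subsection{The principal units}
An abelian group $U$ is \emph{cotorsion} if $\Ext(G,U)=0$ for every torsion-free group $G$. It is enough to check this for $G=\Q$. Divisible groups are cotorsion, and so are quotients and extensions of cotorsion groups.

If $U$ is a $\Z_{(p)}$-module, written multiplicatively, then $\Ext(\Q,U)=\Ext_{\Z_{(p)}}(\Q,U)$. Write $\Q$ as the direct limit of copies of $\Z_{(p)}$ under multiplication by $p$. It follows that $U$ is cotorsion as soon as the system
\begin{equation}\label{system}
x_n=u_nx_{n+1}^p\qquad(n\in\N)
\end{equation}
has a solution in $U$ for every sequence $(u_n)$ in $U$.

\begin{lem}\label{cotorsion}
For $K$ as in Proposition \ref{core}, the group $U(K)=1+\mm$ is cotorsion.
\end{lem}

\begin{proof}
If $e\in\Delta$, this group is divisible. Otherwise, let $H$ be as in the preceding proof, and consider the surjections
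$$U(K)\longrightarrow U(K_H)\longrightarrow U(K_\Delta).$$
The last group is divisible, possibly trivial. The two kernels are $\Z_{(p)}$-modules by Hensel's lemma. We solve \eqref{system} in each of them by the formula
$$x_n=\prod_{i\geq0}u_{n+i}^{\,p^i}.$$

In the first kernel, this product converges for the discrete valuation $v_H$.

In the second kernel, $u_{n+i}=1+a_i$, where $a_i\in k((H,\bar c))$ has support above $\Delta$. It suffices to prove that the family $(a_i^{p^i})$ is summable. If it is not, there are indices $i_1<i_2<\cdots$ and a non-increasing sequence of exponents $\eta_l\in p^{i_l}\supp a_{i_l}$. The chain $(H_\alpha)$ is well ordered, so for some $\alpha$ almost all the $\eta_l$ lie in $H_{\alpha+1}\setminus H_\alpha$. Their images in $H_{\alpha+1}/H_\alpha=\Z$ are positive, non-increasing and divisible by $p^{i_l}$. This is impossible.
\end{proof}

\subsection{The general case}

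\begin{prop}\label{existence}
Under \textup{(i)} and \textup{(ii)}, every maximal field $K$ of type $(k,\Gamma,e)$ has a presentation. If \textup{(iii)} also holds, it has a strict presentation.
\end{prop}

\begin{proof}
Put $K_1=K_{\Gamma_p}$ and $G=\Gamma/\Gamma_p$. The field $K_1$ is maximal of type $(k,\Gamma_p,e)$. Let $\sigma_1\colon A_1\to K_1$ be a presentation given by Proposition \ref{core}. Let $M_1\subset A_1^\times$ be the group of monomials $ut^\gamma$ with $u\in C^\times$. The map $\sigma_1$ is injective on $M_1$. The group $K_1^\times/\sigma_1(M_1)$ is a quotient of $U(K_1)$, hence is cotorsion by Lemma \ref{cotorsion}.

Since $K_1$ has characteristic $0$, \ref{F2} gives $K=K_1((G,c_1))$, with monomials $s^g$. The image of $c_1$ in $\Ext(G,K_1^\times/\sigma_1(M_1))$ vanishes. After rescaling the $s^g$, we may therefore view $c_1$ as a factor set with values in $M_1$.

Assign to $t^\gamma s^g$ the exponent $\gamma+v(s^g)\in\Gamma$. A subset of $\Gamma$ is well ordered exactly when its image in $G$ and its intersections with the cosets of $\Gamma_p$ are well ordered. So $A_1((G,c_1))$ is a ring of the form $C((\Gamma,c))$. Applying $\sigma_1$ to the coefficients gives a presentation of $K$, which is strict if $\sigma_1$ is.
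\end{proof}

\section{Fields without a presentation}

\subsection{The trees of balls}
Put $\cc=2^{\aleph_0}$. A \emph{word} is a finite sequence of zeros and ones, and a \emph{branch} is an infinite one. We write $|s|$ for the length of a word $s$, and $a|j$ for the initial segment of length $j$ of a branch or word $a$.

Let $K_0$ be a countable valued field and $K^*$ an ultrapower of $K_0$ by a non-principal ultrafilter on $\N$. Fix an extension of the valuation to an algebraic closure of $K^*$. All balls below are taken in this algebraic closure.

A \emph{tree of balls} is a family of open or closed balls $B_s$, indexed by the words, with centres $y_s\in K_0$, such that $B_{s0}$ and $B_{s1}$ are disjoint and contained in $B_s$. For a branch $a$ we put $B_a=\bigcap_jB_{a|j}$.

The next lemma produces many independent pseudo-limits, in the tradition of MacLane and Schilling \cite{MS}.

\begin{lem}\label{tree}
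Let $I$ be a set of cardinality at most $\cc$. Suppose given, for each $i\in I$ and each branch $a$, an element $y(i,a)\in B_a\cap K^*$. Then there are pairwise distinct branches $(a^i)_{i\in I}$ such that the relative algebraic closure of
$$K_0\bigl(y(i,a^i):i\in I\bigr)$$
in $K^*$ is an immediate extension of $K_0$.
\end{lem}

\begin{proof}
Well-order $I$ so that all proper initial segments have cardinality less than $\cc$. Suppose that the branches have been chosen for the indices before $i$, and that the field $E$ generated over $K_0$ by the corresponding elements is immediate.

The algebraic closure $\bar E$ has cardinality less than $\cc$, and the sets $B_a$ are pairwise disjoint. So there is an unused branch $a=a^i$ with $B_a\cap\bar E=\emptyset$. Put $y=y(i,a)$.

Let $g\in E[Y]$ be nonzero. For some $s=a|j$, no root $\xi$ of $g$ lies in $B_s$. Then $v(y-y_s)>v(y_s-\xi)$ for each root, so $g(y)/g(y_s)\in1+\mm$. Hence $E(y)$ is immediate over $E$, and the induction continues.

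Finally, the residue field of $K_0$ is algebraically closed in that of $K^*$, and $vK^*/vK_0$ is torsion-free. So the relative algebraic closure in $K^*$ of an immediate extension of $K_0$ is still immediate.
\end{proof}

\subsection{The imperfect case}

\begin{lem}\label{sequence}
Suppose that \textup{(i)} fails, or that $\Delta\neq0$ and $k$ is imperfect. Then there are elements $\gamma_j\in\Gamma$, $j\in\N$, with
$$e>2\gamma_0,\qquad\gamma_j>p\gamma_{j+1}>0,$$
and such that one of the following holds: no $\gamma_j$ lies in $p\Gamma$; or $k$ is imperfect and every $\gamma_j$ lies in $p\Gamma$.
\end{lem}

\begin{proof}
If $\Delta\neq0$ and $k$ is imperfect, divide a positive element of $\Delta$ by suitable powers of $p$.

Suppose that $\Gamma_p/H$ has no least positive element, where $\Delta\subset H\subsetneq\Gamma_p$. Then, for every $\gamma\in\Gamma_p$ with $\gamma>H$, there is $\gamma'>H$ with $\gamma-p\gamma'>H$. It suffices to show that $\gamma'$ can be chosen outside $p\Gamma$.

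If $H$ is not $p$-divisible, add to $\gamma'$, if necessary, an element of $H\setminus pH$. If $H$ is $p$-divisible, then $H=\Delta$. The interval $(0,\gamma']$ is not contained in $p\Gamma$, since it generates a convex subgroup strictly larger than $\Delta$. An element of this interval outside $p\Gamma$ lies above $H$ and has the required property.
\end{proof}

\begin{prop}\label{imperfect}
Under the hypothesis of Lemma \ref{sequence}, there is a maximal field of type $(k,\Gamma,e)$ that has no presentation.
\end{prop}

\begin{proof}
$\blacktriangleright$ \emph{The construction.} Let $K_0$ be a countable valued field of characteristic $0$ with $v(p)=e$, whose residue field and value group are contained in $k$ and $\Gamma$. We take it large enough to contain elements $m_j$ of value $\gamma_j$. In the second alternative of Lemma \ref{sequence}, we take $m_j=u\,(m_j')^p$, where $u$ is a unit whose residue is not in $k^p$. Put $n_j=m_j^{-1}$ and $\delta_j=p^j\gamma_j$. The sequence $(\delta_j)$ is positive and strictly decreasing.

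For $s=(a_0,\dots,a_{j-1})$, put
$$y_s=\sum_{i<j}a_in_i^{p^i},\qquad B_s=\{y\mid v(y-y_s)\geq-\delta_j\}.$$
This is a tree of balls, because $v(y_{s1}-y_{s0})=-\delta_j<-\delta_{j+1}$.

Let $I$ be the set of functions $\varphi$ from words to $\{0,1\}$. Given $\varphi$ and a branch $a=(a_j)$, put $b_j=\varphi(a_0,\dots,a_j)$ and consider the conditions
\begin{equation}\label{chain}
w_j=a_jn_j+b_jm_j+w_{j+1}^p,\qquad v(w_j)\geq-\gamma_j\qquad(j\in\N).
\end{equation}
The first $N$ of them can be satisfied in $K_0$, starting from $w_N=0$. So they all have a simultaneous solution in $K^*$. Each $w_j$ is algebraic over $K_0(w_0)$.

Since $e>\gamma_0$, the $p$-th power map is additive modulo $\OO$ on elements of value at least $-\gamma_1$. A descending induction then gives $w_0\equiv y_{a|j}+w_j^{p^j}$ modulo $\OO$. Thus $y(\varphi,a):=w_0$ lies in $B_a$.

Apply Lemma \ref{tree}. By \ref{F1}, the resulting immediate extension of $K_0$ is contained in a maximal field $K$ of type $(k,\Gamma,e)$. For every $\varphi$, the field $K$ contains a solution of \eqref{chain} for the branch $a^\varphi$.

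\medskip
$\blacktriangleright$ \emph{The contradiction.} Suppose that $K$ has a presentation, and use the notation of \ref{flat}. The leading term of $m_j^\flat$ is not a $p$-th power in $F$. In the first alternative this follows from its exponent. In the second, Lemma \ref{transfer} shows that it is the residue of $u$ times a $p$-th power.

For $x\in F$, let $[x]_j\in k$ be the coefficient of $t^{\delta_j}$. Let $k_j\subset k$ be the additive group of the coefficients $[x^{p^{j+1}}]_j$, for $x\in F$. The Frobenius map of $F$ is injective and acts term by term. Therefore
$$[(m_j^\flat)^{p^j}]_j\notin k_j.$$
We can thus define $\varphi$, by induction on the length of words, so that for every branch and every $j$,
\begin{equation}\label{choice}
\Bigl[\sum_{i\leq j}(a_in_i^\flat+b_im_i^\flat)^{p^i}\Bigr]_j\notin k_j.
\end{equation}
Indeed, once $a_0,\dots,a_j$ and $b_0,\dots,b_{j-1}$ are known, at least one of the two values of $b_j$ satisfies \eqref{choice}.

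Take the solution of \eqref{chain} in $K$ that corresponds to this $\varphi$. By Lemma \ref{transfer}, the equations \eqref{chain} hold for the elements $w_j^\flat$, $n_j^\flat$, $m_j^\flat$ up to errors of order at least $e-\gamma_0>\delta_0$. Hence, up to an error of order greater than $\delta_0$,
$$w_0^\flat=\sum_{i\leq j}(a_in_i^\flat+b_im_i^\flat)^{p^i}+(w_{j+1}^\flat)^{p^{j+1}}.$$
By \eqref{choice}, $[w_0^\flat]_j\neq0$ for every $j$. The well-ordered support of $w_0^\flat$ thus contains the strictly decreasing sequence $(\delta_j)$, which is impossible.
\end{proof}

\subsection{The perfect case}
In this paragraph we suppose that $\Delta\neq0$, and that $k$ is perfect but not $p$-closed. There is a nonzero additive polynomial $P_0$ over $k$ and an element $\varepsilon_0\in k\setminus P_0(k)$. Since $k$ is perfect, we may assume that $P_0$ is monic and separable. Let $q$ be its degree.

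Choose a positive $\delta\in\Delta$ with $e>2\delta$. Let $k_0\subset k$ be a countable perfect field containing $\varepsilon_0$ and the coefficients of $P_0$. Put $\Gamma_0=\Gamma\cap(\Q e+\Q\delta)$. The elements of $\Gamma_0$ between $-\delta$ and $\delta$ are divisible in $\Gamma_0$ by every power of $p$.

Let $L$ be a maximal field of type $(k_0,\Gamma_0,e)$. In its valuation ring, lift $\varepsilon_0$ to $\varepsilon$, and lift $P_0$ to a monic polynomial $P=\sum_i\lambda_iZ^{p^i}$ of degree $q$.

\begin{lem}\label{solve}
Let $f\in L$ with $v(f)\geq-\delta$. There is $z\in L$ such that $P(z)-f\in\OO$. If one can achieve $P(z)-f\in\mm$, then the equation $P(Z)=f$ has a solution in $L$.
\end{lem}

\begin{proof}
We have $v(P(z))=q\,v(z)$ when $v(z)<0$. If $z$ and $d$ have value at least $-\delta/q$, then
$$v\bigl(P(z+d)-P(z)-P(d)\bigr)\geq e-\delta>0.$$
So, for $\gamma\in\Gamma_0$ with $-\delta\leq\gamma\leq0$, the set $\{z\in L\mid v(P(z)-f)\geq\gamma\}$ is empty or is a ball of radius $\gamma/q$. The nonempty ones form a chain, and hence have a common point $z$.

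Suppose that $v(P(z)-f)<0$. This value is divisible by $q$ and $k_0$ is perfect, so there is $d$ such that $d^q/(f-P(z))\in1+\mm$. Then $v(P(z+d)-f)>v(P(z)-f)$, which contradicts the choice of $z$.

The last assertion is Hensel's lemma, since $P(z+D)-P(z)$ lies in $\OO[D]$ and reduces to $P_0(D)$.
\end{proof}

\begin{prop}\label{perfect}
Under the hypotheses of this paragraph, there is a maximal field of type $(k,\Gamma,e)$ that has no presentation.
\end{prop}

\begin{proof}
Let $K_0$ be a countable elementary substructure of the valued field $L$, with residue field $k_0$ and value group $\Gamma_0$, and containing $\varepsilon$ and the $\lambda_i$. Lemma \ref{solve} holds in $K_0$.

\medskip
$\blacktriangleright$ \emph{The tree.} For each word $s$, choose $\alpha_s<\beta_s$ in $\Z[1/p]\,\delta\cap(0,\delta)$ such that:
\begin{enumerate}
\item[(a)] $\beta_s-\alpha_s\leq\delta/p^{|s|}$;
\item[(b)] $\alpha_s<\alpha_{s0}<\beta_{s0}<\alpha_{s1}<\beta_{s1}<\beta_s$.
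\end{enumerate}
Choose $n_s,d_s\in K_0$ with $v(n_s)=\alpha_s$ and $v(d_s)=-\beta_s$. Put
$$y_s=\sum_{j\leq|s|}n_{s|j},\qquad B_s=\{y\mid v(y-y_s)>\alpha_s\}.$$
By (b), this is a tree of balls.

Let $a$ be a branch and $(b_j)$ any sequence in $\{0,1\}$. We claim that there are $y\in B_a\cap K^*$ and $z_j\in K^*$ such that
\begin{equation}\label{additive}
P(z_j)=d_{a|j}\,(y-y_{a|j})+b_j\varepsilon\qquad(j\in\N).
\end{equation}
It suffices to solve the equations with $j\leq N$ in $K_0$, with $y\in B_{a|N}$. Start from $y=y_{a|N}$, and treat $j=N,N-1,\dots,0$ in this order. By Lemma \ref{solve}, the right-hand side of the $j$-th equation is $P(z)+r$ with $r\in\OO$. Replace $y$ by $y-r/d_{a|j}$. By (b), this keeps $y$ in $B_{a|N}$, and it changes the right-hand sides with larger index only by elements of $\mm$. At the end, all the equations are solvable modulo $\mm$, hence solvable by Lemma \ref{solve}. This proves the claim.

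By (a), every solution of \eqref{additive} with $y\in B_a$ satisfies
\begin{equation}\label{poles}
v(z_j^{p^i})\geq-\delta/p^j\qquad\text{for }p^i\leq q.
\end{equation}

\medskip
$\blacktriangleright$ \emph{The field.} Let $\Phi$ be the set of functions $\varphi(s,j)\in\{0,1\}$ of a word $s$ and an integer $j\leq|s|$. Put $I=\Phi\times\omega_1$, a set of cardinality $\cc$. For $i=(\varphi,\xi)\in I$ and a branch $a$, let $y(i,a)$ be an element $y$ as in \eqref{additive}, for the sequence
$$b_j=\limsup_{N\to\infty}\varphi(a|N,j).$$
The $z_j$ are algebraic over $K_0(y)$. By Lemma \ref{tree} and \ref{F1}, we obtain a maximal field $K$ of type $(k,\Gamma,e)$ with the following property: for every $\varphi\in\Phi$, it contains the elements $y$ and $z_j$ for uncountably many branches $a$.

\medskip
$\blacktriangleright$ \emph{The function attached to a presentation.} Suppose that $K$ has a presentation, and use the notation of \ref{flat}.

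Let $\nu$ be the order-preserving homomorphism, from the convex subgroup of $\Gamma$ generated by $\delta$ to $\R$, such that $\nu(\delta)=1$. Extend it by $+\infty$ above this subgroup and by $-\infty$ below it. Let $H$ be its kernel and $F_0=k((H,\bar c))\subset F$. Let $\pi\colon F\to F_0$ be the map that keeps the terms with exponent in $H$. It is $F_0$-linear and commutes with Frobenius.

Put $\bar P=\sum\pi(\lambda_i^\flat)Z^{p^i}$ and $\bar\varepsilon=\pi(\varepsilon^\flat)$. These are integral and reduce to $P_0$ and $\varepsilon_0$. A solution of $\bar P(Z)=\bar\varepsilon$ in $F_0$ would be integral and would reduce to a solution of $P_0(Z)=\varepsilon_0$. Hence $\bar\varepsilon$ does not lie in the additive group $\bar P(F_0)$.

For a word $s$, let $T_s$ be the part of $y_s^\flat$ with exponents $\eta$ such that $\nu(\eta)<\nu(\alpha_s)$. Define $\varphi(s,j)$ as the least $b\in\{0,1\}$ such that
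$$\pi\bigl(d_{s|j}^\flat\,(T_s-y_{s|j}^\flat)\bigr)+b\,\bar\varepsilon\notin\bar P(F_0).$$
Such a $b$ exists because $\bar\varepsilon\notin\bar P(F_0)$.

\medskip
$\blacktriangleright$ \emph{The contradiction.} For a branch $a$, let $\rho(a)\in\R$ be the common limit of $\nu(\alpha_{a|j})$ and $\nu(\beta_{a|j})$. By (b), distinct branches have distinct limits.

A well-ordered subset of $\R$ is countable, so $\bigcup_s\nu(\supp d_s^\flat)$ is countable. Among the uncountably many branches attached to $\varphi$, choose one, $a$, such that $-\rho(a)$ lies outside this set. Put $\rho=\rho(a)$, and let $y,z_j\in K$ be the corresponding elements.

Let $s=a|j$. By Lemma \ref{transfer}, equation \eqref{additive} holds for the corresponding elements of $F$ up to an error of order at least $e-\delta>H$. Each difference $\lambda_i^\flat-\pi(\lambda_i^\flat)$ has order above $H$. So \eqref{poles} shows that, for $j$ large,
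\begin{equation}\label{projected}
\bar P(\pi(z_j^\flat))=\pi\bigl(d_s^\flat\,(y^\flat-y_s^\flat)\bigr)+b_j\bar\varepsilon.
\end{equation}

Since $y\in B_{a|N}$, Lemma \ref{transfer} shows that $T_{a|N}$ is also the part of $y^\flat$ on which $\nu<\nu(\alpha_{a|N})$. We split $y^\flat-T_{a|N}$ into three parts, according to the value of $\nu$ on the exponents, and examine their contributions to $\pi(d_s^\flat y^\flat)$.
\begin{enumerate}
\item The part where $\nu>\rho$. By well-ordering, $\nu\geq\rho+\theta$ on it, for some $\theta>0$ independent of $j$. The order of $d_s^\flat$ is $-\beta_s$, and $\nu(\beta_s)$ tends to $\rho$. So this part contributes nothing when $j$ is large.
\item The part where $\nu=\rho$. It contributes nothing, by the choice of $a$.
\item The part where $\nu(\alpha_{a|N})\leq\nu<\rho$. It can only pair with exponents of $d_s^\flat$ at which $\nu$ lies in $(-\rho,-\nu(\alpha_{a|N})]$. For fixed $j$, well-ordering shows that there are no such exponents when $N$ is large.
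\end{enumerate}
Fix $j$ large. Then $\pi(d_s^\flat y^\flat)=\pi(d_s^\flat T_{a|N})$ for all large $N$. So $\varphi(a|N,j)$ is eventually constant, equal to $b_j$. By the definition of $\varphi$, the right-hand side of \eqref{projected} is not in $\bar P(F_0)$. This contradicts \eqref{projected}.
\end{proof}

\subsection{The obstruction carried by $p$}

\begin{prop}\label{wild}
If \textup{(iii)} fails, there is a maximal field of type $(k,\Gamma,e)$ that has no strict presentation.
\end{prop}

\begin{proof}
We have $e\in p\Gamma$ and $e\notin\Delta$. The interval $(0,e]$ generates $\Gamma_p$, which is not $p$-divisible. So there is $\gamma\notin p\Gamma$ with $0<\gamma<e$. We first construct a valued field, with residue field $\F_p$ and value group contained in $\Gamma$, that contains elements $x,y$ satisfying
$$p=x^p(1+y),\qquad0<v(y)<e,\qquad v(y)\notin p\Gamma.$$

If $\gamma$ and $e$ are rationally independent, give $\Q(y)$ the valuation with $v(y)=\gamma$ and adjoin $x$. This last extension is totally ramified of degree $p$.

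Otherwise, replace $\gamma$ by the positive generator of $\Z\gamma+\Z(e/p)$. It is still outside $p\Gamma$, and $e=pN\gamma$ for some $N\geq1$. Let $y$ be a root of positive value of $Y^{pN}(1+Y)-p$ over $\Q_p$. It is a root of an Eisenstein factor of degree $pN$, and we take $x=y^N$.

Let $K$ be a maximal field of type $(k,\Gamma,e)$ containing this field. In a strict presentation $\sigma$ of $K$ we would have $p=\sigma(u)\,\sigma(t^{e/p})^p$ for some $u\in C^\times$. Then $1+y=\sigma(u)z^p$ with $z\in\OO^\times$. The residue of $u$ is thus a $p$-th power, so $u$ is a $p$-th power modulo $pC$. It follows that $1+y$, and hence $y$, is a $p$-th power in $\OO/p$. Since $v(y)<e$, this gives $v(y)\in p\Gamma$, a contradiction.
\end{proof}

\section{The answer to Krull's question}

\subsection{The statement of the classification}

\begin{thm}\label{main}
Let $k$ be a field of characteristic $p$, $\Gamma$ an ordered abelian group and $e\in\Gamma$ a positive element. Consider the conditions \textup{(i)}, \textup{(ii)}, \textup{(iii)} of \ref{conditions}.
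\begin{enumerate}
\item Every maximal field of type $(k,\Gamma,e)$ has a presentation if and only if \textup{(i)} and \textup{(ii)} hold.
\item Every maximal field of type $(k,\Gamma,e)$ is a Mal'cev--Neumann field if and only if \textup{(i)}, \textup{(ii)} and \textup{(iii)} hold. This is also equivalent to the statement that every valued field of type $(k,\Gamma,e)$ has an immediate embedding in a Mal'cev--Neumann field.
\end{enumerate}
\end{thm}

\begin{proof}
The conditions are sufficient by Proposition \ref{existence} and Lemma \ref{standard}. If (i) fails, Proposition \ref{imperfect} gives a maximal field without a presentation. If (ii) fails, such a field is given by Proposition \ref{imperfect} when $k$ is imperfect, and by Proposition \ref{perfect} when $k$ is perfect. If (iii) fails, Proposition \ref{wild} applies. The last equivalence follows from \ref{F1}, since a maximal field has no proper immediate extension.
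\end{proof}

\begin{cor}
Suppose that $\Gamma\subset\R$. All maximal fields of type $(k,\Gamma,e)$ are Mal'cev--Neumann fields if and only if either Hypothesis A holds, or $\Gamma$ is cyclic and $[\Gamma:\Z e]$ is prime to $p$.
\end{cor}

\begin{proof}
Here $\Gamma_p=\Gamma$, and $\Delta$ is either $0$ or $\Gamma$.
\end{proof}

\begin{exe}
Let $\Gamma=\Z^n$, ordered lexicographically. Conditions (i) and (ii) hold for every $k$. Condition (iii) says that some coordinate of $e$ is prime to $p$. In particular, for $n=2$ and $e=(p,1)$, every maximal field is a Mal'cev--Neumann field, although its rank one coarsening has absolute ramification index $p$.
\end{exe}

\subsection{The ultraproducts of local fields}
Ax and Kochen \cite{AK} identified ultraproducts of local fields, whose residue characteristics tend to infinity, with fields of series. For a fixed residue characteristic, the situation is as follows.

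\begin{thm}\label{ultra}
Let $K$ be the ultraproduct, for a non-principal ultrafilter on $\N$, of finite extensions $K_n$ of $\Q_p$. Then $K$ has an immediate extension with a presentation if and only if the ramification indices of the $K_n$ are bounded on some set of the ultrafilter.
\end{thm}

\begin{proof}
If the indices are bounded, then $\Gamma_p\simeq\Z$, and Theorem \ref{main} applies to any maximal immediate extension of $K$.

Otherwise, normalize the least positive value to be $1$. Then $e$ is an infinite nonstandard integer. Put
$$\gamma_j=1+p\lfloor e/p^{2j+2}\rfloor.$$
We have $e>\gamma_0$, $\gamma_j>p\gamma_{j+1}>0$ and $\gamma_j\notin p\Gamma$. Choose $m_j\in K$ of value $\gamma_j$. By $\aleph_1$-saturation, there are $w_j\in\OO$ with $w_j=m_j+w_{j+1}^p$ for all $j$.

Suppose that an immediate extension of $K$ has a presentation. By Lemma \ref{transfer}, up to an error of order at least $e$,
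$$w_0^\flat=\sum_{i\leq j}(m_i^\flat)^{p^i}+(w_{j+1}^\flat)^{p^{j+1}}.$$
Consider the exponent $p^j\gamma_j$. The terms with $i<j$ have larger order. The last term is supported on $p^{j+1}\Gamma$, which does not contain $p^j\gamma_j$. So $p^j\gamma_j\in\supp w_0^\flat$ for every $j$. This sequence is strictly decreasing, a contradiction.
\end{proof}

\begin{rem}
The same argument applies to a non-principal ultrapower of $\F_p((t))$: take any infinite nonstandard integer in place of $e$, and an embedding in place of $x\mapsto x^\flat$. It shows that this field has no embedding in a power series field $k((\Gamma,\bar c))$ in which $v(t)\notin p\Gamma$. This concerns embeddings only. It does not decide whether $\F_p((t))$ is elementarily equivalent to $\F_p((\Gamma))$ for every $\Z$-group $\Gamma$.
\end{rem}

\end{document}
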